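\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newcommand{\m}{{\bf m}}
\newcommand{\f}{{\bf f}}
\newcommand{\R}{\mathbb R}
\newcommand{\avg}{\mathop{\ooalign{$\int$\cr$-$}}\nolimits}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Boundedness of a 3-D parabolic-elliptic system for biological transport networks beyond the instability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for the Hu--Cai system
\[
\m_t-\kappa\Delta\m+|\m|^{2(\gamma-1)}\m=(\m\cdot\nabla p)\nabla p,\qquad
-\nabla\cdot[(\mathbf I+\m\otimes\m)\nabla p]=S
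\]
in a bounded domain of $\R^3$, where the energy is supercritical and large solutions were only known to be partially regular. We prove that every stationary weak solution is classical, and that every global weak solution becomes classical after an explicit time and then stays uniformly bounded. H\"older continuous data below a prescribed size give unique global classical solutions. These results hold in three regimes: for arbitrary $S$ and $\kappa$ once $\gamma$ exceeds a logarithmic threshold; for every $\gamma>1$ when $S$ is small and $\kappa\ge\exp(-c\|S\|_{L^\infty}^{-1/\gamma})$; and for every $\gamma\ge1$ when $\kappa$ is large. The first two regimes reach arbitrarily far into the range where the state $\m={\bf0}$ is unstable and patterns form. For arbitrary parameters, we show that a weak solution can fail to become classical and bounded only by accumulating at an unbounded stationary solution.
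\end{abstract}

\section{Introduction and main results}

Hu and Cai \cite{HC13,HC19} described transport networks, such as leaf veins and blood vessels, through a local rule: conductance is reinforced by the flow and degraded at a metabolic cost. In the continuum version the conductance vector $\m$ and the pressure $p$ solve
\begin{equation}\label{ibvp}
\left\{
\begin{aligned}
&\m_t-\kappa\Delta\m+|\m|^{2(\gamma-1)}\m=(\m\cdot\nabla p)\nabla p,&&x\in\Omega,\ t>0,\\
&-\nabla\cdot[(\mathbf I+\m\otimes\m)\nabla p]=S,&&x\in\Omega,\ t>0,\\
&\m={\bf0},\quad p=0,&&x\in\partial\Omega,\ t>0,\\
&\m(x,0)=\m_0(x),&&x\in\Omega.
\end{aligned}\right.
\end{equation}
Here $S=S(x)$ is the source, $\kappa>0$ the diffusivity and $\gamma\geq1$ the metabolic exponent. The system is the gradient flow of
\[
\mathcal E[\m]=\int_\Omega\Big(\frac\kappa2|\nabla\m|^2+\frac1{2\gamma}|\m|^{2\gamma}+\frac12|\nabla p|^2+\frac12(\m\cdot\nabla p)^2\Big)dx .
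\]
For every $\m_0\in H^1_0\cap L^{2\gamma}$, Haskovec, Markowich and Perthame \cite{HMP} constructed a distributional solution with
\begin{equation}\label{weak}
\begin{gathered}
\m\in L^\infty(0,\infty;H^1_0\cap L^{2\gamma}),\qquad \m_t\in L^2(\Omega\times(0,\infty)),\\
p\in L^\infty(0,\infty;H_0^1),\qquad \m\cdot\nabla p\in L^\infty(0,\infty;L^2);
\end{gathered}
\end{equation}
see \cite{HMPS} for smaller $\gamma$. We call any distributional solution in the class \eqref{weak} a \emph{global weak solution}. No energy inequality is required. The time-independent ones are the \emph{stationary weak solutions}.

In this class the cubic term is merely integrable, and the permeability $\mathbf I+\m\otimes\m$ may be unbounded. In two dimensions these obstacles have been overcome. Xu proved that stationary weak solutions are classical \cite{Xu18} and that no singularity forms in finite time \cite{Xu23}. Carrillo, Li and Xie \cite{CLX} then obtained uniform-in-time bounds and uniqueness for large $\kappa$, together with exponential convergence to the semi-trivial state $({\bf0},p^*)$, where
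\[
-\Delta p^*=S\ \text{ in }\Omega,\qquad p^*=0\ \text{ on }\partial\Omega .
\]

In three dimensions much less is known. There are local and small-data solutions \cite{HMP,Xu17,Xu21}, a Serrin-type criterion \cite{Li}, and the partial regularity theorem of Liu and Xu \cite{LX}. As is pointed out in \cite{CLX}, the planar arguments do not extend, even for the stationary problem. Moreover, the model is designed for the regime of small diffusion, in which $({\bf0},p^*)$ is unstable \cite{HMP}. For $\gamma>1$ this instability occurs when
\begin{equation}\label{kstar}
\kappa<\kappa_*:=\sup_{{\bf 0}\ne\phi\in C_c^\infty(\Omega)^3}\frac{\|\phi\cdot\nabla p^*\|_{L^2}^2}{\|\nabla\phi\|_{L^2}^2}.
\end{equation}
Our main result gives full regularity in three dimensions on both sides of this threshold.

\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, $\kappa>0$, $\gamma\ge1$, $S\in H^2$ and $\sigma:=\|S\|_{L^\infty}>0$. Let $K>0$, and assume one of the following:
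\begin{itemize}
\item[(a)] $\kappa\ge C_K\sigma^2$;
\item[(b)] $\gamma\ge C_K\log(2+\sigma^2/\kappa)$ and $\sigma\le(K/2)^\gamma$;
\item[(c)] $\gamma>1$, $\ \sigma\le c_\gamma$, $\ \kappa\ge\exp(-c_\gamma\sigma^{-1/\gamma})$ and $K=L_\gamma\sigma^{1/\gamma}$.
\end{itemize}
Here $C_K$ depends only on $\Omega$ and $K$, while $c_\gamma,L_\gamma>0$ depend only on $\Omega$ and $\gamma$. Then:
\begin{itemize}
\item[i)] Every stationary weak solution is classical and satisfies $\|\m\|_{L^\infty}\le2K$.
\item[ii)] Every global weak solution, whatever its initial datum, is classical and satisfies $\|\m(\cdot,t)\|_{L^\infty}\le3K$ for
\[
t>T_*:=\frac{C(\Omega)}{\kappa^2K^2}\int_0^\infty\|\m_t\|_{L^2}^2\,dt .
\]
Moreover, with $C$ independent of $t$ and of the solution,
\begin{equation}\label{bound}
\|\m(\cdot,t)\|_{C^2}+\|p(\cdot,t)\|_{C^2}+\|p(\cdot,t)\|_{H^3}\le C,\qquad t\ge T_*+1 .
\end{equation}
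\item[iii)] If $\m_0\in H_0^1$ is H\"older continuous on $\overline\Omega$ and $\|\m_0\|_{L^\infty}\le2K$, then the global weak solution is unique, and ii) holds with $T_*=0$.
\item[iv)] As $t\to\infty$, every global weak solution $\m(\cdot,t)$ approaches the set of classical stationary solutions in $C^2(\overline\Omega)$. It converges to a single one if $\gamma$ is an integer. In case (a) the only stationary solution is $({\bf0},p^*)$, and for some $\mu=\mu(\Omega)>0$
\begin{equation}\label{decay}
\|\m(\cdot,t)\|_{L^\infty}+\|p(\cdot,t)-p^*\|_{H^2}\le Ce^{-\mu\kappa t},\qquad t\ge T_*+1 .
\end{equation}
\end{itemize}
\end{theorem}

The second result has no restriction on the parameters.

\begin{theorem}\label{alt}
Let $\Omega$ be as above, and let $\kappa>0$, $\gamma\ge1$ and $S\in H^2$ be arbitrary. For each global weak solution, either it is classical and satisfies \eqref{bound} for all large $t$ (with $C$ depending on the solution), or $\m(\cdot,t_k)$ converges in $L^2$, along some $t_k\to\infty$, to an unbounded stationary weak solution. Hence all global weak solutions become classical and uniformly bounded if and only if all stationary weak solutions are bounded.
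\end{theorem}

\begin{remark}
Given any $S$, $\kappa$ and H\"older continuous $\m_0\in H_0^1$, take $K=4+\|\m_0\|_{L^\infty}$. Then (b) holds for all large $\gamma$, with a threshold that is logarithmic in $\sigma$ and $1/\kappa$. So the solution is global, classical and bounded with no smallness condition on the data. To our knowledge this is the first such result in three dimensions.
\end{remark}

\begin{remark}
Case (a) is the three-dimensional counterpart of \cite[Theorem 1.1]{CLX}. Cases (b) and (c) go beyond that regime. If $S=\sigma S_0$ with $S_0$ fixed, then $\kappa_*$ is a fixed multiple of $\sigma^2$. The ratio $\kappa_*/\kappa$ may thus be exponentially large in $\gamma$ in (b), and exponentially large in $\sigma^{-1/\gamma}$ in (c). Nontrivial classical steady states then exist, see Corollary \ref{pattern}.
\end{remark}

\begin{remark}
We do not settle whether singularities exist for arbitrary parameters. In particular, fixed $S$ and $\gamma$ with $\kappa\to0$ is not covered, and for data outside iii) we claim neither regularity nor uniqueness before $T_*$.
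\end{remark}

\noindent{\bf Main difficulties and outline of the proof.}
The only scale-invariant bound available is $\|p\|_{L^\infty}\le C\sigma$. It is useful on a ball where the oscillation of $p$ is small compared with $\sqrt\kappa$, and in the pattern-forming regime this fails on large balls. De Giorgi's method would reduce the oscillation, but only with control of $\m$, which is what we want to prove.

We break this circle by an induction on scales. The quantity propagated is the largest $L^s$-average of $\m$ over balls of radius $r$, for some $s>2$. In three dimensions this suffices to control $p$ down to scale $r$, by a theorem of Bella and Sch\"affner \cite{BS}; see Lemma \ref{pressure}. This is why every $\gamma>1$ is allowed. Two mechanisms then return the bound on $\m$ at scale $r/2$. Above the length $\ell=\sqrt\kappa K^{1-\gamma}$ it is the metabolic term (Lemma \ref{large}), and below $\ell$ it is diffusion (Lemma \ref{small}). Both work under a single inequality, which says that the oscillation of $p$ has become small by the time the scale $\ell$ is reached. The argument tolerates a force in $L^2$. It therefore applies to a weak solution at any time when $\m_t$ is small, and from that time on we use the maximum principle and weak-strong uniqueness.

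Several ideas are borrowed. The local energy inequalities for $p$ and $|\m|^2$ are those of \cite{LX}, and Lemma \ref{small} is a quantitative stationary relative of the $\varepsilon$-regularity theorem proved there. The passage from H\"older continuity of $p$ to classical solutions follows the line of \cite{Xu17}. Regularity down to a finite scale is an idea of Avellaneda and Lin \cite{AL}, and restarting from a good time goes back to Leray \cite{Le}. A data-dependent range of exponents as in (b) also appears for the quasi-geostrophic equation in \cite{CZV}.

Section \ref{s2} treats the pressure, Section \ref{s3} the stationary problem and Section \ref{s4} the evolution. The theorems are proved in Section \ref{s5}. The results we quote are stated in the Appendix.

\medskip
\noindent{\bf Notation.}
We write $w=\m\cdot\nabla p$, $A=\mathbf I+\m\otimes\m$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\Omega)}$. Functions on $\Omega$ are extended by zero, and $\avg$ denotes an average. For $g\ge0$ put
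\[
[g]_r=\sup_{x\in\R^3}\avg_{B_r(x)}g .
\]
By Fubini's theorem for $\rho\ge r$, and by inclusion for $r/2\le\rho\le r$,
\begin{equation}\label{avg}
[g]_\rho\le8[g]_r\qquad\text{for all }\rho\ge r/2 .
\end{equation}
We use the truncation $T_k{\bf v}={\bf v}/\max\{1,|{\bf v}|/k\}$. It is a positive multiple of ${\bf v}$, and $\nabla{\bf v}:\nabla T_k{\bf v}\ge|\nabla{\bf v}|^2{\bf 1}_{\{|{\bf v}|<k\}}$.

\section{Estimates for the pressure above a given scale}\label{s2}

In this section $\m\in H_0^1(\Omega)^3$ is arbitrary. Let $V_\m=\{\varphi\in H_0^1:\m\cdot\nabla\varphi\in L^2\}$, with squared norm $\int A\nabla\varphi\cdot\nabla\varphi$.

\begin{lemma}\label{basic}
The set $C_c^\infty(\Omega)$ is dense in $V_\m$. The pressure equation has a unique distributional solution $p\in V_\m$, it can be tested with every element of $V_\m$, and
\begin{equation}\label{glob}
\|\nabla p\|_2+\|w\|_2+\|p\|_\infty\le C(\Omega)\sigma .
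\end{equation}
If $\m_k\rightharpoonup\m$ in $H_0^1$, then $\nabla p_k\to\nabla p$ and $w_k\to w$ in $L^2$.
\end{lemma}

\begin{proof}
By truncation it suffices to approximate a bounded $\varphi\in V_\m$. Let $d$ be the distance to $\partial\Omega$. By Hardy's inequality $\varphi/d$ and $\m/d$ lie in $L^2$, so cutting off $\varphi$ near $\partial\Omega$ gives convergence in $V_\m$. For bounded $\varphi$ with compact support and a mollifier $\eta_\varepsilon$, the commutator
\[
\m\cdot\nabla(\varphi*\eta_\varepsilon)-(\m\cdot\nabla\varphi)*\eta_\varepsilon
\]
is bounded in $L^2$ by $C\|\nabla\m\|_2\|\varphi\|_\infty$, as in DiPerna and Lions \cite{DL}. It tends to zero for smooth $\m$, hence for all $\m\in H_0^1$. This proves density, with uniformly bounded approximants when $\varphi$ is bounded.

Existence and uniqueness now follow from the Lax--Milgram theorem. Since $A\ge\mathbf I$, testing with $p$ and Stampacchia's truncation argument give \eqref{glob}.

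If $\m_k\rightharpoonup\m$ in $H_0^1$, then $\m_k\to\m$ in $L^2$. Thus any weak limit of $(p_k,w_k)$ solves the limit equation and equals $(p,w)$. The convergence is strong because $\|\nabla p_k\|_2^2+\|w_k\|_2^2=\int Sp_k\to\int Sp$.
\end{proof}

Fix $s\in(2,4]$ and define
\[
M(r)=[\,|\m|^s]_r^{1/s},\qquad D(r)=[\,|\nabla p|^2+w^2]_r,\qquad \omega(r)=\sup_{x\in\R^3}\osc_{B_r(x)}p .
\]
By \eqref{avg}, $M(\rho)\le3M(r)$ for $\rho\ge r/2$. The next lemma uses no information on $\m$ below the scale $r$.

\begin{lemma}\label{pressure}
For every $K>0$ there are $\alpha\in(0,1)$ and $C_1$, depending only on $\Omega,s,K$, such that $M(r)\le K$ implies
\begin{equation}\label{morrey}
D(\rho)\le C_1\sigma^2\rho^{2\alpha-2}\qquad\text{for all }\rho\ge r/2 .
\end{equation}
There are $K_0,C_0>0$, depending only on $\Omega$ and $s$, such that for $K\le K_0$ one can take $\alpha=1-C_0K\ge\frac12$ and $C_1=C_0$.
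\end{lemma}

\begin{proof}
For $\rho\ge1$ the claim follows from \eqref{glob}. Let $r/2\le\rho\le1$. Every ball used below has radius at least $\rho$, so the $L^s$-average of $\m$ on it is at most $3K$.

\emph{Step 1: Caccioppoli's inequality.} Test the equation with $\phi^2(p-c)$, where $\phi$ cuts off between $B_\rho(x)$ and $B_{2\rho}(x)$. Take $c=0$ if $B_{2\rho}(x)\not\subset\Omega$, and let $c$ be the mean of $p$ on that ball otherwise. Since $|p-c|\le\omega(2\rho)\le C\omega(\rho)$ there, we get
\begin{equation}\label{cacc}
D(\rho)^{1/2}\le C(1+K)\big(\omega(\rho)/\rho+\sigma\big).
\end{equation}
It remains to bound $\omega(\rho)$.

\emph{Step 2: subsolutions.} All balls in Steps 2 and 3 are centered at a fixed $x$. Put $R=\rho$ if $B_{4\rho}\subset\Omega$ (the interior case), and $R=4\rho$ otherwise (the boundary case). In the boundary case $|B_{2R}\setminus\Omega|\ge c(\Omega)|B_{2R}|$.

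Let $z$ solve $-\nabla\cdot(A\nabla z)=S$ in the closure of $C_c^\infty(B_{4R}\cap\Omega)$ in $V_\m$. Stampacchia's argument gives $|z|\le C\sigma\rho^2$. The bounded function $h=p-z$ solves the homogeneous equation in $B_{4R}\cap\Omega$ and vanishes outside $\Omega$.

Let $F\ge0$ be convex and Lipschitz, with $F(0)=0$ in the boundary case. Testing with $\phi F'(h)$, after smoothing $F$, shows that $F(h)$ is a subsolution in the whole ball $B_{4R}$. By Lemma \ref{A1},
\begin{equation}\label{sup}
\sup_{B_R}F(h)\le C\avg_{B_{2R}}F(h),
\end{equation}
where $C=C(s,K)$ stays bounded for $K\le1$. Apply this to $(h-c)_\pm$ in the interior case and to $h_\pm$ in the boundary case. In the latter case $h$ vanishes on a fixed portion of $B_{2R}$, so $\avg|h|\le C\avg|h-c|$ for every $c$. In both cases we obtain
\begin{equation}\label{meanosc}
\osc_{B_\rho}p\le C\inf_{c\in\R}\avg_{B_{8\rho}}|p-c|+C\sigma\rho^2 .
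\end{equation}

\emph{Step 3: arbitrary $K$.} Let $a<b$ be the infimum and supremum of $h$ on $B_{4R}$; if they are equal, \eqref{oscdecay} below is trivial. Replacing $h$ by $-h$ if necessary, we may assume that $h\le(a+b)/2$ on half of $B_{2R}$ in the interior case, and that $0\le(a+b)/2$ in the boundary case. For $\delta>0$ set
\[
v=F(h)=\Big(\log\frac{b-a}{2(b-h+\delta)}\Big)_+ .
\]
Then $v$ vanishes on a fixed portion of $B_{2R}$. The function $e^{-F}$ is concave on $[a,b]$, so $F''\ge(F')^2$. Testing with $\phi^2F'(h)$, after mollifying $e^{-F}$, gives
\[
\int\phi^2|\nabla v|^2\le4\int A\nabla\phi\cdot\nabla\phi ,\qquad \phi\in C_c^\infty(B_{4R}).
\]
Poincar\'e's inequality yields $\avg_{B_{2R}}v\le C(1+K)$. By \eqref{sup}, $v$ is bounded on $B_R$ uniformly in $\delta$. Hence $b-h\ge\theta(b-a)$ on $B_R$ for some $\theta=\theta(\Omega,s,K)>0$, and
\begin{equation}\label{oscdecay}
\omega(\rho)\le(1-\theta)\,\omega(16\rho)+C\sigma\rho^2 .
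\end{equation}
Choose $\alpha\in(0,\frac12]$ with $16^{-\alpha}\ge1-\theta$, and iterate \eqref{oscdecay} from $\rho$ up to scale one. This gives $\omega(\rho)\le C\sigma\rho^\alpha$, and \eqref{morrey} follows from \eqref{cacc}.

\emph{Step 4: small $K$.} Let $K\le1$, $\rho_j=2^{-j}\ge r/2$ and $a_j=\omega(\rho_j)/\rho_j+\sigma$. By the Cauchy--Schwarz inequality and \eqref{cacc},
\[
[\,|w\m|\,]_{\rho_j}\le CKa_j .
\]
With $G$ the Green function of $-\Delta$ in $\Omega$, we have
\[
p(x)=p^*(x)-\int_\Omega\nabla_yG(x,y)\cdot(w\m)(y)\,dy,\qquad\|\nabla p^*\|_\infty\le C\sigma .
\]
Fix $x_0$, split the integral at $|y-x_0|=16\rho_j$, and use \eqref{green} and \eqref{avg}. The modulus of the inner part has mean at most $C\rho_jKa_j$ on $B_{8\rho_j}(x_0)$. The outer part is Lipschitz on this ball, with constant at most
\[
C\int_{|y-x_0|>16\rho_j}\frac{|w\m|}{|y-x_0|^3}\,dy\le CK\sum_{i=0}^ja_i .
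\]
Thus \eqref{meanosc} gives $a_j\le C\sigma+CK\sum_{i=0}^ja_i$, with $C=C(\Omega,s)$. If $CK\le\frac12$, we absorb the term $i=j$ and find by induction
\[
a_j\le2C\sigma(1+2CK)^j\le2C\sigma\rho_j^{-3CK}.
\]
Since $\omega$ is monotone, $\omega(\rho)\le C'\sigma\rho^{1-3CK}$ for $r/2\le\rho\le1$. We conclude by \eqref{cacc}.
\end{proof}

\section{Boundedness of stationary solutions}\label{s3}

With a view to the evolution problem we include a force $\f\in L^2$. Let $\m\in H_0^1\cap L^{2\gamma}$ be a distributional solution of
\begin{equation}\label{forced}
-\kappa\Delta\m+|\m|^{2(\gamma-1)}\m=w\nabla p+\f,
\end{equation}
where $p$ is given by Lemma \ref{basic}. The zero-order terms are integrable, so test functions in $H_0^1\cap L^\infty$ are allowed. Test with $\phi\,T_k\m$, where $0\le\phi\in C_c^\infty(\R^3)$, and let $k\to\infty$. We obtain
\begin{equation}\label{local}
\int\phi\big(\kappa|\nabla\m|^2+|\m|^{2\gamma}\big)\le\frac\kappa2\int|\m|^2\Delta\phi+\int\phi\,g,\qquad g:=w^2+|\f||\m| .
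\end{equation}

Fix $K>0$ and $s\in(2,4]$. From now on $(\alpha,C_1)$ is the pair that Lemma \ref{pressure} attaches to the bound $4K$, and $\Theta:=1+C_1/\alpha$. For $0<\ell\le1$ and $N\ge1$ we consider the conditions
\begin{align}
N\Theta\,\sigma^2\ell^{2\alpha}&\le\kappa K^2,\label{H1}\\
N\|\f\|_2\,\ell^{1/2}&\le\kappa K.\label{H2}
\end{align}
In this section and in Lemma \ref{global}, a constant denoted by $C$ depends only on $\Omega$. By Lemma \ref{pressure} and the Cauchy--Schwarz inequality, $M(r)\le2K$ implies
\begin{equation}\label{gbound}
[g]_\rho\le C_1\sigma^2\rho^{2\alpha-2}+CK\|\f\|_2\,\rho^{-3/2}\qquad\text{for all }\rho\ge r/2 .
\end{equation}

We begin with the scales at which diffusion dominates.

\begin{lemma}\label{small}
There is $N_0=N_0(\Omega)$ such that, if \eqref{H1} and \eqref{H2} hold with $N\ge N_0$ and $M(\ell)\le K$, then $\|\m\|_\infty\le2K$.
\end{lemma}

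\begin{proof}
By \eqref{local}, $u=|\m|^2$ satisfies $-\kappa\Delta u\le2g$ in $\R^3$. We have $\delta_0-|B_\ell|^{-1}{\bf1}_{B_\ell}=-\Delta\Gamma$ with $0\le\Gamma\le(4\pi|x|)^{-1}{\bf1}_{B_\ell}$. Therefore, for a.e. $x$,
\begin{equation}\label{mean}
u(x)\le\avg_{B_\ell(x)}u+\frac1{2\pi\kappa}\int_{B_\ell(x)}\frac{g(y)}{|x-y|}\,dy
\le K^2+\frac1{2\pi\kappa}\int_{B_\ell(x)}\frac{g(y)}{|x-y|}\,dy .
\end{equation}

We show by induction that $M(r)\le2K$ for $r=2^{-j}\ell$, $j\ge0$. The case $j=0$ holds by assumption. Suppose the bound holds for $r$, and fix $x_0$. In three dimensions,
\[
\Big(\avg_{B_{r/2}(x_0)}\frac{dx}{|x-y|^2}\Big)^{1/2}\le\frac C{r+|y-x_0|}.
\]
Apply Minkowski's inequality to \eqref{mean} and sum \eqref{gbound} over dyadic annuli:
\begin{align*}
\Big(\avg_{B_{r/2}(x_0)}u^2\Big)^{1/2}
&\le K^2+\frac C\kappa\int_{B_{2\ell}(x_0)}\frac{g(y)}{r+|y-x_0|}\,dy
\le K^2+\frac C\kappa\sum_{i=0}^{j+1}(2^ir)^2[g]_{2^ir}\\
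&\le K^2+\frac C\kappa\Big(\frac{C_1}\alpha\sigma^2\ell^{2\alpha}+K\|\f\|_2\ell^{1/2}\Big)
\le K^2+\frac{2C}NK^2 .
\end{align*}
For $N\ge C$ this is at most $4K^2$. Since $s\le4$, we get $M(r/2)\le2K$. The Lebesgue differentiation theorem finishes the proof.
\end{proof}

We now verify the hypothesis on $M$. Call $\ell\in(0,1]$ \emph{admissible} if either $\ell=1$, or
\begin{equation}\label{adm}
\gamma>1,\qquad s\le2\gamma\qquad\text{and}\qquad\ell=\sqrt\kappa\,K^{1-\gamma}.
\end{equation}

\begin{lemma}\label{large}
There is $N_1=N_1(\Omega)$ such that, if \eqref{H1} and \eqref{H2} hold with $N\ge N_1$ and an admissible $\ell$, then $\|\m\|_\infty\le2K$.
\end{lemma}

\begin{proof}
Let $L\ge1$ be a constant to be fixed, and let $\ell'=\min\{1,L\ell\}$. Conditions \eqref{H1} and \eqref{H2} hold for $\ell'$ with $N/L^2$ in place of $N$. By Lemma \ref{small} it suffices to prove $M(\ell')\le K$. Taking $\phi=1$ near $\overline\Omega$ in \eqref{local} and using \eqref{glob}, we have
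\begin{equation}\label{start}
\kappa\|\nabla\m\|_2^2+\|\m\|_{2\gamma}^{2\gamma}\le C\sigma^2+\|\f\|_2\|\m\|_2 .
\end{equation}
If $\ell'=1$, then Sobolev's inequality gives $M(1)\le C(\sigma/\sqrt\kappa+\|\f\|_2/\kappa)$. This is at most $K$ when $N/L^2$ is large.

Let $\ell'<1$. Then \eqref{adm} holds, so $\kappa=\ell^2K^{2\gamma-2}$ and our conditions read
\begin{equation}\label{Hprime}
N\Theta\,\sigma^2\ell^{2\alpha-2}\le K^{2\gamma},\qquad NK\|\f\|_2\,\ell^{-3/2}\le K^{2\gamma}.
\end{equation}
Put $X=\|\m\|_{2\gamma}/K$. By \eqref{start} and \eqref{Hprime}, $X^{2\gamma}\le C(1+X)/N$. Hence $X\le1$ for $N\geq 2C$. As $s\le2\gamma$ and $|B_1|>1$, it follows that $M(r)\le K$ for all $r\ge1$.

Suppose now that $M(2r)\le K$ for some $r\ge L\ell$. In \eqref{local} take $0\le\phi\le1$ equal to one on $B_r(x)$ and supported in $B_{2r}(x)$, with $|\Delta\phi|\le Cr^{-2}$. By \eqref{gbound} and \eqref{Hprime},
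\[
\avg_{B_r(x)}|\m|^{2\gamma}\le C\kappa r^{-2}K^2+8[g]_{2r}\le\Big(\frac C{L^2}+\frac CN\Big)K^{2\gamma}.
\]
Fix $L$, and then $N_1$, so that the last bracket is at most one and the earlier requirements on $N$ are met. Then $M(r)\le K$. Descending through the radii $r=2^jL\ell$ from a large $j$ to $j=0$, we reach $M(\ell')\le K$.
\end{proof}

\begin{lemma}\label{holder}
Let $\m$ be a bounded solution of \eqref{forced}. Then $\m\in C^\nu(\overline\Omega)$, where $\nu>0$ and the norm are controlled by upper bounds for $\|\m\|_\infty$ and $\|\f\|_2$, for given $\Omega,\kappa,\gamma,S$. If $\f={\bf0}$, then $(\m,p)$ is classical.
\end{lemma}

\begin{proof}
Lemma \ref{pressure} applies for every $r>0$. Hence ${\bf h}=w\nabla p-|\m|^{2(\gamma-1)}\m+\f$ satisfies $[\,|{\bf h}|\,]_\rho\le H\rho^{2\nu-2}$ for all $\rho>0$, with controlled $H$ and $\nu\in(0,\frac14]$. Since $\kappa\m=\int_0^\infty e^{\tau\Delta}{\bf h}\,d\tau$, estimate \eqref{heat} bounds $\m$ in $C^\nu$.

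If $\f={\bf0}$, Schauder estimates give in turn $p\in C^{1+\nu}$, $\m\in C^{2+\nu}$ and $p\in C^{2+\nu}$. Here we used $S\in H^2\subset C^{1/2}$.
\end{proof}

\section{Boundedness and uniqueness of time-dependent solutions}\label{s4}

We first record the local theory, including uniqueness within the whole class of weak solutions.

\begin{lemma}\label{localth}
Let $\m_0\in H_0^1\cap C^\nu(\overline\Omega)$ with $0<\nu<1$. There is $T>0$, depending on $\m_0$ only through an upper bound for its $C^\nu$ norm, and a weak solution $(\tilde\m,\tilde p)$ on $[0,T]$ whose norms $\|\tilde\m\|_{C^\nu}$ and $\|\nabla\tilde p\|_\infty$ are controlled by the same bound. Every weak solution with datum $\m_0$ coincides with it on $[0,T]$.
\end{lemma}

\begin{proof}
By the Schauder estimate \eqref{schauder}, the map $\m\mapsto w\nabla p-|\m|^{2(\gamma-1)}\m$ is Lipschitz from bounded sets of $C^\nu$ to $L^\infty$. The Dirichlet heat semigroup is bounded on $C^\nu$ functions vanishing on $\partial\Omega$, and it maps $L^\infty$ to $C^\nu$ with norm $O(t^{-\nu/2})$. The contraction principle gives $\tilde\m$. It has the regularity \eqref{weak} on $(0,T)$, because its forcing is bounded and $\m_0\in H_0^1$.

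Let $(\m,p)$ be any weak solution with the same datum. Put ${\bf v}=\m-\tilde\m$ and $q=p-\tilde p$, so that $q\in V_\m$ for a.e. $t$. Below, $C$ depends on the bounds for $\tilde\m$ and $\nabla\tilde p$. Subtract the pressure equations and test with $q$, as Lemma \ref{basic} allows:
\[
\|\nabla q\|_2^2+\|\m\cdot\nabla q\|_2^2=-\int({\bf v}\cdot\nabla\tilde p)(\m\cdot\nabla q)-\int\tilde w\,{\bf v}\cdot\nabla q .
\]
Hence $\|\nabla q\|_2+\|\m\cdot\nabla q\|_2\le C\|{\bf v}\|_2$. The identities
\[
w-\tilde w=\m\cdot\nabla q+{\bf v}\cdot\nabla\tilde p,\qquad
{\bf v}\cdot\nabla p={\bf v}\cdot\nabla\tilde p+\m\cdot\nabla q-\tilde\m\cdot\nabla q
\]
show that both left-hand sides have $L^2$ norm at most $C\|{\bf v}\|_2$. Since $w\nabla p-\tilde w\nabla\tilde p=(w-\tilde w)\nabla p+\tilde w\nabla q$, we get
\[
\int\big|(w\nabla p-\tilde w\nabla\tilde p)\cdot{\bf v}\big|\le C\|{\bf v}\|_2^2 .
\]
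Now test the equation for ${\bf v}$ with $T_k{\bf v}$. The diffusion term and the monotone metabolic term are nonnegative, so $\int{\bf v}_t\cdot T_k{\bf v}\le C\|{\bf v}\|_2^2$. Letting $k\to\infty$ and using Gronwall's lemma gives ${\bf v}={\bf0}$.
\end{proof}

\begin{lemma}\label{boot}
Let $\m$ be a weak solution on $[0,T)$, $T\le\infty$, with H\"older continuous datum and $|\m|\le K'$. Then $\m$ is classical for $t>0$, and $\sup_{t<T}\|\m(\cdot,t)\|_{C^\nu}<\infty$ for some $\nu>0$. The bound \eqref{bound} holds for $1\le t<T$, with a constant depending only on $K',\Omega,\kappa,\gamma,S$.
\end{lemma}

\begin{proof}
By Lemma \ref{pressure}, the forcing ${\bf h}=w\nabla p-|\m|^{2(\gamma-1)}\m$ satisfies $[\,|{\bf h}|\,]_\rho\le H\rho^{2\beta-2}$ for all $\rho$ and $t$. Here $H$ and $\beta\in(0,\frac12]$ depend only on the quantities listed. Duhamel's formula and \eqref{heat} give, for $0<\nu\le\beta$,
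\[
\|\m(\cdot,t)\|_{C^\nu}\le\|e^{\kappa t\Delta}\m_0\|_{C^\nu}+C .
\]
For small $\nu$ this is bounded on $[0,T)$. For $t\ge\frac12$ it is bounded in terms of the listed quantities.

The rest is linear theory on time intervals of bounded length. By \eqref{schauder}, $\nabla p$ is bounded in $C^\nu$, so ${\bf h}$ is bounded. Parabolic $L^q$ estimates make $\m$ and $\nabla\m$ H\"older continuous in $(x,t)$. Applying \eqref{schauder} to $p(\cdot,t)-p(\cdot,t')$ shows that $\nabla p$ is H\"older continuous in $(x,t)$ as well. Parabolic Schauder estimates then bound $\m$ in $C^{2+\nu',1+\nu'/2}$ for some $\nu'>0$. Elliptic estimates finally bound $p$ in $C^{2+\nu'}\cap H^3$.
\end{proof}

The inequality that controlled the stationary problem also controls the flow.

\begin{lemma}\label{global}
There is $N_2=N_2(\Omega)$ with the following property. Assume \eqref{H1} with $N\ge N_2$ and an admissible $\ell$. If $\m_0\in H_0^1$ is H\"older continuous and $\|\m_0\|_\infty\le2K$, then the solution of Lemma \ref{localth} is global and $|\m|\le3K$.
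\end{lemma}

\begin{proof}
Suppose that $|\m|\le4K$ on $[0,T]$. By Lemma \ref{pressure}, $[w^2]_\rho\le C_1\sigma^2\rho^{2\alpha-2}$ for all $\rho>0$ and $t\le T$. Put $\lambda=K^{2\gamma-2}$ and $v=|\m|^2-4K^2$. Since $|\m|^{2\gamma}\ge\lambda v$, we have
\[
v_t-\kappa\Delta v+2\lambda v\le2w^2,
\]
and $v\le0$ on the parabolic boundary. The comparison principle and \eqref{heat} give
\[
v\le CC_1\sigma^2\int_0^\infty e^{-(2\lambda+c\kappa)\tau}(\kappa\tau)^{\alpha-1}d\tau
\le C\,\frac{C_1}\alpha\,\frac{\sigma^2}\kappa\Big(\frac\kappa{\kappa+\lambda}\Big)^\alpha .
\]
For either admissible choice of $\ell$ we have $\kappa/(\kappa+\lambda)\le\ell^2$. Thus \eqref{H1} yields $v\le CK^2/N\le K^2$ for large $N$, and so $|\m|\le3K$ on $[0,T]$.

By continuity, this bound holds as long as the solution exists. Lemma \ref{boot} then bounds a H\"older norm, and Lemma \ref{localth} continues the solution for all time.
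\end{proof}

\section{Large time behavior. Proofs of Theorems \ref{main} and \ref{alt}}\label{s5}

Fix $N=\max\{N_0,N_1,N_2\}$. We first check the hypothesis of the preceding lemmas.

\begin{lemma}\label{regimes}
The constants in Theorem \ref{main} can be chosen so that each of (a), (b), (c) implies \eqref{H1} for some $s\in(2,4]$ and some admissible $\ell$.
\end{lemma}

\begin{proof}
In cases (a) and (b) take $s=4$, so that $\alpha$ and $\Theta$ depend only on $\Omega$ and $K$. Put $\Lambda=N\Theta/K^2$. If $\kappa\ge\Lambda\sigma^2$, then \eqref{H1} holds with $\ell=1$. This covers (a) when $C_K\ge\Lambda$.

In case (b) we may therefore assume $\kappa<\Lambda\sigma^2$. Then
\[
\ell:=\sqrt\kappa K^{1-\gamma}\le\sqrt\Lambda\,\sigma K^{1-\gamma}\le\sqrt\Lambda\,K2^{-\gamma}.
\]
If $C_K$ is large, then $\gamma\ge2$ and $\ell\le1$, so $\ell$ is admissible. Enlarging $C_K$ again,
\[
\Lambda\frac{\sigma^2}\kappa\ell^{2\alpha}\le\Lambda(\Lambda K^2)^\alpha\,\frac{\sigma^2}\kappa\,4^{-\alpha\gamma}\le1,
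\]
which is \eqref{H1}.

In case (c) take $s=\min\{2\gamma,4\}$. If $4K\le\min\{K_0,1\}$, Lemma \ref{pressure} gives $\alpha=1-4C_0K$ and $\Theta\le1+2C_0$. Define $L_\gamma$ by $L_\gamma^{2\gamma}=2N(1+2C_0)$. Choose $c_\gamma$ so small that $\sigma\le c_\gamma$ implies $4K\le\min\{K_0,1\}$, and that $4C_0L_\gamma c_\gamma\le\log2$. Then $K^{2\gamma}\ge2N\Theta\sigma^2$.

If $\kappa\ge K^{2\gamma-2}$, this gives \eqref{H1} with $\ell=1$. Otherwise $\ell=\sqrt\kappa K^{1-\gamma}$ is admissible and $\kappa\le\ell^2<1$. Hence
\[
\ell^{2\alpha-2}\le\kappa^{-4C_0K}\le\exp(4C_0L_\gamma c_\gamma)\le2 .
\]
So $N\Theta\sigma^2\ell^{2\alpha-2}\le K^{2\gamma}$, which is \eqref{H1} for this $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statement i) follows from Lemmas \ref{regimes}, \ref{large} and \ref{holder} with $\f={\bf0}$. Statement iii) follows from Lemmas \ref{localth}--\ref{global}.

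For ii), put $\mathcal D=\int_0^\infty\|\m_t\|_2^2dt$ and $T_*=N^2\kappa^{-2}K^{-2}\mathcal D$. If $\mathcal D=0$, the solution is stationary and i) applies. Otherwise, $\|\m_t(\cdot,t_0)\|_2\le\kappa K/N$ for all $t_0$ in a subset of $(0,T_*)$ of positive measure. For almost every such $t_0$, the function $\m(\cdot,t_0)$ solves \eqref{forced} with $\f=-\m_t(\cdot,t_0)$, and \eqref{H2} holds. By Lemmas \ref{large} and \ref{holder}, $\m(\cdot,t_0)$ is H\"older continuous and bounded by $2K$. Now apply iii) with initial time $t_0$.

We turn to iv). By the proof of Lemma \ref{boot}, the orbit $\{\m(\cdot,t):t\ge T_*+1\}$ is precompact in $C^2(\overline\Omega)$, and $\m_t$ is uniformly continuous there. As $\mathcal D<\infty$, we have $\m_t\to{\bf0}$ uniformly. So every limit point is a classical stationary solution.

Let $\gamma$ be an integer. The gradient
\[
\mathcal G(\m)=-\kappa\Delta\m+|\m|^{2(\gamma-1)}\m-w\nabla p
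\]
of $\mathcal E$ is analytic from $H^2\cap H_0^1$ to $L^2$. Indeed, $H^2$ embeds compactly in $C^{1/4}$, and $\m\mapsto p$ is analytic from $C^{1/4}$ to $C^{1+1/4}$ by \eqref{schauder}. The same embedding shows that the derivative of $\mathcal G$ is a compact perturbation of $-\kappa\Delta$. Thus Lemma \ref{LS} applies at any limit point $\m_\infty$.

Since $\frac d{dt}\mathcal E=-\|\m_t\|_2^2$, either the energy reaches $\mathcal E[\m_\infty]$ and the solution is stationary from then on, or
\[
-\frac d{dt}\big(\mathcal E[\m]-\mathcal E[\m_\infty]\big)^\vartheta\ge c\|\m_t\|_2
\]
as long as $\m$ stays near $\m_\infty$ in $H^2$. On the closure of the orbit, the $L^2$ and $C^2$ topologies agree. Starting from a time when $\m$ is sufficiently close to $\m_\infty$, the solution therefore stays near it and has finite length in $L^2$. It converges to $\m_\infty$. This is Simon's argument \cite{Si}.

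Finally assume (a). Testing the equation for $p-p^*$ with $p-p^*$ gives
\[
\|\nabla(p-p^*)\|_2^2+\|w\|_2^2=\int w\,\m\cdot\nabla p^* .
\]
Hence $\|\nabla(p-p^*)\|_2+\|w\|_2\le C(\Omega)\sigma\|\m\|_2$. Test the first equation with $T_k\m$ and let $k\to\infty$:
\[
\frac12\frac d{dt}\|\m\|_2^2+\kappa\|\nabla\m\|_2^2\le\|w\|_2^2\le\frac\kappa2\|\nabla\m\|_2^2,
\]
provided $C_K$ is large in terms of $\Omega$. So $\|\m\|_2$ and $\|p-p^*\|_{H^1}$ decay like $e^{-c(\Omega)\kappa t}$. In particular $({\bf0},p^*)$ is the only stationary solution. Interpolation with \eqref{bound} gives \eqref{decay}.
\end{proof}

\begin{corollary}\label{pattern}
Under the hypotheses of Theorem \ref{main}, let $\gamma>1$ and $\kappa<\kappa_*$. Then there is a classical stationary solution with $\m\not\equiv{\bf0}$ and $\mathcal E[\m]<\mathcal E[{\bf0}]$.
\end{corollary}

\begin{proof}
We have $\int A\nabla p\cdot\nabla p=\int Sp=\int\nabla p^*\cdot\nabla p$. The Cauchy--Schwarz inequality then gives
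\[
\int A\nabla p\cdot\nabla p\le\int A^{-1}\nabla p^*\cdot\nabla p^*=\int\Big(|\nabla p^*|^2-\frac{(\m\cdot\nabla p^*)^2}{1+|\m|^2}\Big).
\]
By \eqref{kstar} and $\gamma>1$, there is $\phi\in C_c^\infty(\Omega)^3$ with $\mathcal E[\varepsilon\phi]<\mathcal E[{\bf0}]$ for small $\varepsilon>0$. The solution starting from $\varepsilon\phi$ is classical by iii), and its energy is nonincreasing. Any of its limit points from iv) has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
Assume that the second alternative fails. Call a time $t$ \emph{regular} if $\m(\cdot,t)$ solves \eqref{forced} with $\f=-\m_t(\cdot,t)\in L^2$ and obeys the bounds implicit in \eqref{weak}. Almost every time is regular. We claim that there are $K',T,\varepsilon>0$ such that
\begin{equation}\label{claim}
\|\m(\cdot,t)\|_\infty\le K'\quad\text{for all regular }t\ge T\text{ with }\|\m_t(\cdot,t)\|_2\le\varepsilon .
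\end{equation}

If not, there are regular times $t_k\to\infty$ with $\|\m_t(\cdot,t_k)\|_2\to0$ and $\|\m(\cdot,t_k)\|_\infty\to\infty$. Along a subsequence, $\m(\cdot,t_k)\to\m_\infty$ weakly in $H_0^1\cap L^{2\gamma}$, strongly in $L^4$, and a.e. By Lemma \ref{basic}, the cubic terms converge in $L^1$. So do the metabolic terms, being bounded in $L^{2\gamma/(2\gamma-1)}$. Thus $\m_\infty$ is a stationary weak solution, and it is bounded by assumption.

Take $s=4$ and $K=1+\|\m_\infty\|_\infty$, and choose $\ell\in(0,1]$ so small that \eqref{H1} holds. For large $k$, condition \eqref{H2} holds for $\m(\cdot,t_k)$, and
\[
M(\ell)\le\|\m_\infty\|_\infty+|B_\ell|^{-1/4}\|\m(\cdot,t_k)-\m_\infty\|_4\le K .
\]
Lemma \ref{small} gives $\|\m(\cdot,t_k)\|_\infty\le2K$, a contradiction. This proves \eqref{claim}.

By Lemma \ref{holder}, $\m(\cdot,t)$ is uniformly H\"older continuous at the times in \eqref{claim}. By Lemma \ref{localth}, $\m$ is uniformly bounded on an interval of fixed length $\tau$ after each of them. Since $\m_t\in L^2(\Omega\times(0,\infty))$, every interval $(t-\tau,t)$ with $t$ large contains such a time. So $\m$ is uniformly bounded for large $t$, and Lemma \ref{boot} gives the first alternative.

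The last assertion follows because stationary weak solutions are global weak solutions.
\end{proof}

\appendix
\section{Appendix}

The following is the case of dimension three and lower eigenvalue at least one in the local boundedness theorem of Bella and Sch\"affner \cite[Theorem 1]{BS}.

\begin{lemma}\label{A1}
Let $s>2$, and let $A$ be a measurable symmetric matrix field on $B_{2R}\subset\R^3$ with $A\ge\mathbf I$ and $\avg_{B_{2R}}|A|^{s/2}\le\Lambda$. Let $v\ge0$ lie in the closure of smooth functions for the norm $(\int A\nabla v\cdot\nabla v+|A|v^2)^{1/2}$, and satisfy $-\nabla\cdot(A\nabla v)\le0$ weakly. Then
\[
\sup_{B_R}v\le C(s,\Lambda)\avg_{B_{2R}}v .
\]
\end{lemma}

We also use three classical linear estimates on a smooth bounded domain $\Omega\subset\R^3$. First, the Dirichlet Green function satisfies \cite{GW}
\begin{equation}\label{green}
|\nabla_yG(x,y)|\le C|x-y|^{-2},\qquad|\nabla_x\nabla_yG(x,y)|\le C|x-y|^{-3}.
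\end{equation}
Second, let $A\ge\mathbf I$ belong to $C^\nu(\overline\Omega)$, $0<\nu<1$, and let $u\in H_0^1$ solve $-\nabla\cdot(A\nabla u)=g+\nabla\cdot{\bf F}$. Then \cite[Theorems 8.33 and 8.34]{GT}
\begin{equation}\label{schauder}
\|u\|_{C^{1+\nu}}\le C(\Omega,\nu,\|A\|_{C^\nu})\big(\|g\|_\infty+\|{\bf F}\|_{C^\nu}\big).
\end{equation}
Third, let $0<\beta<1$ and $[\,|g|\,]_\rho\le H\rho^{2\beta-2}$ for all $\rho>0$. Then the Dirichlet heat semigroup satisfies
\begin{equation}\label{heat}
\|e^{\tau\Delta}g\|_\infty+\tau^{1/2}\|\nabla e^{\tau\Delta}g\|_\infty\le CH\tau^{\beta-1}e^{-c\tau},
\end{equation}
with $C,c>0$ depending only on $\Omega$. For $\tau\le1$ this follows by summing the Gaussian bounds for the heat kernel and its gradient \cite[Chapter IV, \S16]{LSU} over dyadic annuli. For $\tau>1$ it follows from the spectral gap. By interpolation, $\|e^{\tau\Delta}g\|_{C^\nu}$ is integrable over $\tau\in(0,\infty)$ when $0<\nu\le\beta$.

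The last lemma is a special case of the {\L}ojasiewicz--Simon inequality of Feehan and Maridakis \cite{FM}.

\begin{lemma}\label{LS}
Let $\mathcal E$ be a $C^2$ functional on $X=(H^2\cap H_0^1)^3$ whose $L^2$ gradient $\mathcal G:X\to(L^2)^3$ is real analytic. Suppose that $\mathcal G(\m_\infty)={\bf0}$ and that $\mathcal G'(\m_\infty)$ is Fredholm of index zero. Then there are $\vartheta\in(0,\frac12]$ and $C$ such that
\[
|\mathcal E[\m]-\mathcal E[\m_\infty]|^{1-\vartheta}\le C\|\mathcal G(\m)\|_2
\]
for all $\m$ in a neighborhood of $\m_\infty$ in $X$.
\end{lemma}

\end{document}
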